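\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\es}{\emptyset}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{An Improved Integrality-Gap Bound for Metric $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the standard LP relaxation of {\em metric $k$-means}. In this problem, we choose $k$
facilities in a metric space so as to minimize the sum of the squared distances from the clients
to their nearest chosen facilities. We prove that the integrality gap of the relaxation is at most
$144/25=5.76$. The best previous bound was $9$, due to Ahmadian, Norouzi-Fard, Svensson, and Ward,
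and the gap is known to be at least $1+8/e\approx 3.94$. Recent algorithms achieve ratios below
$9$, but their guarantees relative to the LP require more than $k$ facilities.

Our bound holds client by client. Every fractional solution can be rounded to a random set of
{\em exactly} $k$ facilities that has the prescribed marginals, and whose expected squared distance
to each client is at most $5.76$ times the fractional cost of that client. The proof is
non-constructive. It applies an exchange argument to the maximizers of a coverage function that is
chosen by a fixed-point theorem, which allows each facility to be tested against a different
distribution of solutions.
\end{abstract}

\section{Introduction}

Choosing $k$ centers to represent a set of points is a basic task in data analysis and location
theory, and the sum of squared distances is among its most widely used objectives. In
{\em metric $k$-means}, the input consists of a metric space with distance function $c$, a finite
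set $\F$ of distinct points called facilities, a finite set $\D$ of clients with weights
$w_j\geq 0$, and an integer $1\leq k\leq|\F|$. A solution is a set $S\subseteq\F$ of $k$
facilities. Its cost is $\sum_{j\in\D}w_j\,c(j,S)^2$, where $c(j,S)=\min_{i\in S}c(i,j)$.

The standard relaxation of the problem is
\begin{equation}
\min\ \sum_{j\in\D}w_j\sum_{i\in\F}x_{ij}\,c(i,j)^2
\quad\text{s.t.}\quad
\sum_{i\in\F}x_{ij}=1\ \ \forall j,\qquad
0\leq x_{ij}\leq y_i\leq 1\ \ \forall i,j,\qquad
\sum_{i\in\F}y_i=k.
\tag{P}\label{lp}
\end{equation}
(Dropping $y_i\leq 1$ and writing $\sum_i y_i\leq k$ does not change the optimal value.) Its
{\em integrality gap} is the supremum, over all instances, of the ratio between the optimal cost
and the value of \eqref{lp}. The gap measures the quality of the usual lower bound for the problem.
It is also used as a structural fact, for example in the analysis of dynamic
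clustering~\cite{BCFJJL}. Ahmadian et al.~\cite{ANSW} showed that it is at most $9$. To our
knowledge this bound has not been improved, although the approximability of the problem has
advanced considerably since then.

\paragraph{Our results.}
Throughout the paper, let $\gamma=144/25$. Our main result (Sections~\ref{dist} and~\ref{analysis})
is the following.

\begin{theorem}\label{main}
For every feasible solution $(x,y)$ to \eqref{lp}, there is a probability distribution $\pi$ over
the $k$-element subsets of $\F$ such that
\[
\E_{S\sim\pi}\bigl[c(j,S)^2\bigr]\ \leq\ \gamma\sum_{i\in\F}x_{ij}\,c(i,j)^2
\qquad\text{for every client $j$.}
\]
In particular, the integrality gap of \eqref{lp} is at most $5.76$.
\end{theorem}

The same distribution has two further properties (Section~\ref{extn}). It opens each facility $i$
with probability exactly $y_i$, so arbitrary opening costs can be added with no loss on those
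costs. Also, if a ball of radius $t$ around a client has $y$-mass at least $1$, then that client
is {\em always} served within distance $13t/3$.

We do not determine the gap exactly. It is at least $1+8/e$, and no rounding that preserves the
marginals can have a factor below $4$ (Section~\ref{lower}). Our proof also does not give a
polynomial-time rounding algorithm.

\paragraph{Our techniques.}
The bound of $9$ comes from Lagrangian relaxation: one replaces the cardinality constraint by a
price per facility, and then has to find a price at which exactly $k$ facilities are opened. We
avoid this step by working only with sets of size $k$.

We start from a simple exchange argument. Suppose that $S$ maximizes a coverage function $v$ among
the sets of size $k$. Adding a facility to $S$ and then dropping a random one cannot help, so no
facility can increase $v(S)$ by more than $v(S)/k$. The important point is that this bound is the
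same number for {\em all} maximizers. Thus, if $\pi$ is a distribution over maximizers, then each
facility $i$ can be tested against its own distribution $\mu_i$ on the support of $\pi$, and the
resulting inequalities can still be summed with weights $y_i$. Kakutani's theorem lets us choose
$v$ so that the summed inequality holds for all coverage functions at once, even when the $\mu_i$
depend on $\pi$.

The choice of $\mu_i$ has to balance two needs. To control rare solutions that leave a client far
from every open facility, $\mu_i$ should favor the solutions that are farthest from $i$. To
control typical solutions, $\mu_i$ should resemble $\pi$. We condition $\pi$ on the event that the
distance from $i$ to the solution exceeds a threshold, and average over the thresholds between
$3/5$ of the largest such distance and that distance itself. The analysis of a client then reduces
to an inequality in two real variables.

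\paragraph{Related work.}
The bound of Ahmadian et al.~\cite{ANSW} uses the primal-dual method of Jain and
Vazirani~\cite{JV}. It builds on a continuity argument of Archer, Rajagopalan, and
Shmoys~\cite{ARS}, who proved that the gap for $k$-median is at most $3$. For Euclidean instances,
the same approach gives $6.357$~\cite{ANSW}, later refined to $6.13$~\cite{GORSV}.

Better factors are known when the number of facilities only has to be $k$ in expectation, which is
the Lagrangian multiplier preserving setting. Charikar et al.~\cite{CCGGLW} obtained
$3+2\sqrt2\approx5.83$, Byrka et al.~\cite{BGHLWW} obtained $5$, and Anand et al.~\cite{ACCGGLSW}
obtained $4.9$. Such results are turned into approximation algorithms in two steps. One first opens
$k+O_\epsilon(\log n)$ or $k+O_\epsilon(1)$ facilities. One then removes the excess, using either
an algorithm for stable instances or the reduction of Li and Svensson~\cite{LS}. The second step
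compares against the integral optimum, so it gives no bound on the integrality gap. The
distinction is real: for $k$-median the gap is at least $2$~\cite{JMS}, but it drops below $2$ when
$O(1)$ extra facilities are allowed~\cite{BGHLSVWW}.

Several of our ingredients have precedents. Summing the inequalities given by test exchanges is the
standard way to analyze local search for clustering~\cite{AGKMMP}, and applying such exchanges to
an auxiliary objective is the idea behind non-oblivious local search~\cite{FW,CGHOS}.
Lemma~\ref{gain} is the well-known self-bounding property of coverage functions~\cite{V}. The
function that we attach to a client in Section~\ref{analysis} is a truncated version of the bids
used in~\cite{CCGGLW}. Fixed-point theorems have been used to construct distributions elsewhere,
for example by Correa and Cristi~\cite{CC}. The only external result that our proofs use is
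Kakutani's theorem.

\section{The distribution}\label{dist}

Fix a feasible solution $(x,y)$ to \eqref{lp}. Let $\Omega$ be the family of $k$-element subsets of
$\F$, and let $\Delta$ be the simplex of probability distributions on $\Omega$. Let $\Theta$ be the
simplex of probability distributions on all subsets of $\F$. Each $\beta\in\Theta$ defines a
coverage function
\[
v_\beta(S)=\sum_{A\subseteq\F:\,A\cap S\neq\es}\beta_A .
\]

\begin{lemma}\label{gain}
Let $V=\max_{S\in\Omega}v_\beta(S)$, and let $S\in\Omega$ attain this maximum. Then
$v_\beta(S\cup\{i\})-v_\beta(S)\leq V/k$ for every $i\in\F$.
\end{lemma}

\begin{proof}
We may assume that $i\notin S$. Let $T=S\cup\{i\}$. A set $A$ that meets $T$ meets at least $k$ of
the $k+1$ sets $T\setminus\{t\}$, $t\in T$. Hence
$k\,v_\beta(T)\leq\sum_{t\in T}v_\beta(T\setminus\{t\})\leq(k+1)V$.
\end{proof}

We use Kakutani's theorem~\cite{K} in the following form. Let $K$ be a nonempty compact convex
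subset of a Euclidean space, and let $\Phi$ assign to each point of $K$ a nonempty convex subset of
$K$. If the graph of $\Phi$ is closed, then $p\in\Phi(p)$ for some $p\in K$.

\begin{lemma}\label{fixed}
For each $i\in\F$, let $M_i:\Delta\to\Delta$ be a continuous map with
$\supp M_i(\pi)\subseteq\supp\pi$ for all $\pi$. Then there is some $\pi\in\Delta$ such that the
distributions $\mu_i=M_i(\pi)$ satisfy
\begin{equation}\label{flow}
\sum_{i\in A}y_i\,\mu_i(S\cap A=\es)\ \leq\ \pi(S\cap A\neq\es)
\qquad\text{for every }A\subseteq\F.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_A(\pi)$ denote the left side of \eqref{flow} minus its right side. This is a continuous
function of $\pi$. For $(\pi,\beta)\in\Delta\times\Theta$, let $\Phi(\pi,\beta)$ consist of the
pairs $(\pi',\beta')$ such that $\pi'$ is supported on the maximizers of $v_\beta$ in $\Omega$, and
$\beta'$ is supported on the sets $A$ that maximize $g_A(\pi)$. The values of $\Phi$ are nonempty
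and convex, and its graph is closed. So there is a fixed point $(\pi,\beta)$.

Let $V=\max_{S\in\Omega}v_\beta(S)$. Every set in the support of $\pi$, and hence every set in the
support of any $\mu_i$, has value $V$. By Lemma~\ref{gain},
\[
\max_A g_A(\pi)=\sum_A\beta_A\,g_A(\pi)
=\sum_{i\in\F}y_i\,\E_{S\sim\mu_i}\bigl[v_\beta(S\cup\{i\})-v_\beta(S)\bigr]-V
\leq k\cdot\frac Vk-V=0. \qedhere
\]
\end{proof}

We now choose the distributions $\mu_i$. Define $u_i(S)=c(i,S)$, and let $L_i$ be the finite set of
values that $u_i$ takes on $\Omega$. The rule described in the introduction depends on the support
of $\pi$, so it is not continuous. We therefore obtain it as a limit of continuous rules. The next
lemma records everything that we need about this limit.

\begin{lemma}\label{limit}
There exist $\pi\in\Delta$ and, for each $i\in\F$, distributions $\mu_i\in\Delta$ and
$Q_{i,t}\in\Delta$, $0\leq t\leq\max L_i$, with the following properties.
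\begin{enumerate}
\item[(a)] $Q_{i,t}$ is supported on $\{u_i\geq t\}$. If $\pi(u_i\geq t)>0$, then
$Q_{i,t}=\pi(\,\cdot\mid u_i\geq t)$.
\item[(b)] $\mu_i$ is a convex combination of distributions
$\mu_{i,U}=\frac52\int_{3/5}^1Q_{i,\tau U}\,d\tau$, where each $U$ lies in $L_i$ and satisfies
$U\geq\max_{S\in\supp\pi}u_i(S)$.
\item[(c)] Inequality \eqref{flow} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\frac12]$. Given $\sigma\in\Delta$, draw $\xi$ uniformly from $[\eta,2\eta]$, and
consider the largest $U\in L_i$ with $\sigma(u_i\geq U)\geq\xi$. Let $p_{i,U}(\sigma)$ be the
probability that this procedure selects $U$. It is a continuous function of $\sigma$, and it is
zero unless $\sigma(u_i\geq U)\geq\eta$. Define
\[
M_i(\sigma)=\sum_{U\in L_i}p_{i,U}(\sigma)\cdot
\frac52\int_{3/5}^1\sigma(\,\cdot\mid u_i\geq\tau U)\,d\tau ,
\]
omitting the terms with $p_{i,U}(\sigma)=0$. In the remaining terms, every conditioning event has
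probability at least $\eta$. So we may replace each denominator by its maximum with $\eta$, which
shows that $M_i$ is continuous. Clearly $\supp M_i(\sigma)\subseteq\supp\sigma$. Let $\pi^\eta$ be
the distribution that Lemma~\ref{fixed} yields for these maps.

Put $Q^\eta_{i,t}=\pi^\eta(\,\cdot\mid u_i\geq t)$. If this event has probability zero, use the
uniform distribution on it instead. As $t$ varies, only finitely many different events occur. By
compactness, there is a sequence $\eta\to0$ along which $\pi^\eta$, all the $Q^\eta_{i,t}$, and all
the coefficients $p_{i,U}(\pi^\eta)$ converge. Let $\pi$, $Q_{i,t}$ and $\mu_i$ be the limits of
$\pi^\eta$, $Q^\eta_{i,t}$ and $M_i(\pi^\eta)$. Properties (a) and (c) pass to the limit. For (b),
let $t=\max_{S\in\supp\pi}u_i(S)$. Far enough along the sequence, we have
$\pi^\eta(u_i\geq t)\geq2\eta$, and then $p_{i,U}(\pi^\eta)=0$ for every $U<t$.
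\end{proof}

\section{Analysis leading to a bound of $144/25$}\label{analysis}

We show that the distribution $\pi$ of Lemma~\ref{limit} satisfies Theorem~\ref{main}.

\paragraph{Notation and preliminaries.}
Fix a client $j$, and let $r(S)=c(j,S)$. Expectations are taken with respect to $\pi$. We write
$\E[Z;G]$ for the expectation of $Z$ times the indicator of the event $G$, and $t^+$ for
$\max\{t,0\}$. If $\E[r^2]=0$, there is nothing to prove, so assume that $\E[r^2]>0$.

For a scale $s>0$, define
\[
\varphi_s(t)=\begin{cases}\gamma\,(s^2-t^2/2)&\text{if }0\leq t<s,\\ 0&\text{if }t\geq s.\end{cases}
\]
This function is nonnegative and nonincreasing. One can think of $\varphi_s(r)$ as a payment that
$j$ makes for being served within distance $s$. We choose the scale at which the expected
connection cost and the expected payment add up to a budget of $\gamma s^2$.

\begin{lemma}\label{scale}
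There is some $s>0$ such that $\E[r^2]+\E[\varphi_s(r)]=\gamma s^2$.
\end{lemma}

\begin{proof}
Let $f(s)=\E[r^2]+\E[\varphi_s(r)]-\gamma s^2$. As $s\to0$, we have $f(s)\to\E[r^2]>0$. For
$s>\max r$, we have $f(s)=(1-\gamma/2)\E[r^2]<0$. The function $f$ is left-continuous, and its
finitely many jumps are all upward. Let $s=\inf\{s'>0:f(s')<0\}$, so $0<s<\infty$. Left-continuity
gives $f(s)\geq0$. The right limit of $f$ at $s$ is then at most $0$ by the choice of $s$, and it
is at least $f(s)$. So $f(s)=0$.
\end{proof}

Everything in Lemma~\ref{limit} is invariant under scaling the metric, so we assume that $s=1$ and
write $\varphi=\varphi_1$. Since $\gamma/2-1=47/25$, Lemma~\ref{scale} can be restated as
\begin{equation}\label{balance}
\tfrac{47}{25}\,\E[r^2;\,r<1]\ =\ \E[r^2-\gamma;\ r\geq1].
\end{equation}
Note that $\sqrt\gamma=12/5$. Some set in the support of $\pi$ has $r\geq12/5$. Otherwise, the
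right side of \eqref{balance} would be negative unless $\pi(r\geq1)=0$, and in the latter case
\eqref{balance} would give $\E[r^2]=0$.

\subsection{The test distributions, and their analysis}

The next lemma is the core of the proof. It says that if a facility $i$ is close to $j$, then
$\mu_i$ puts little weight on the solutions that already serve $j$ well. Its proof uses one
numerical inequality, Claim~\ref{numeric}, which we verify in Section~\ref{calc}.

\begin{lemma}\label{key}
If $i\in\F$ and $d=c(i,j)<1$, then $\mu_i(r<1)\leq\dfrac{d^2}{2-d^2}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound for each distribution $\mu_{i,U}$ in Lemma~\ref{limit}(b). Write
$u=u_i$ and $Q_t=Q_{i,t}$. The triangle inequality gives $|u(S)-r(S)|\leq d$ for every
$S\in\Omega$. Define
\[
z=1+d,\qquad \rho=\tfrac{12}5-d,\qquad W=\max\{U,z\},\qquad \theta=\tfrac35W,\qquad a=\theta-d .
\]
We have $a>0$, since $\theta\geq\frac35(1+d)$. Let $G$ be the event that $r\geq1$ and $u\geq\rho$.
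A set with $r\geq12/5$ lies in $G$, so $\pi(G)>0$ and $U\geq\rho$. This implies that
$\theta\leq U$: if $W\neq U$, then $\theta=\frac35z<\frac65<\rho$.

Any set with $u\geq z$ has $r\geq1$, so $Q_t(r\geq1)=1$ for $t\geq z$. If $\theta\geq z$, then
$W=U$ and $\mu_{i,U}(r<1)=0$. So assume that $\theta<z$.

\medskip\noindent{\bf A single threshold.}
Define
\[
n(t)=\pi(u\geq t\mid G),\qquad m(t)=\frac{\pi(r<1,\ u\geq t)}{\pi(G)} .
\]
We claim that, for all $0\leq t\leq U$,
\begin{equation}\label{single}
Q_t(r\geq1)\ \geq\ \frac{3n(t)-m(t)}4 .
\end{equation}
This is clear if $n(t)=0$. Otherwise, $Q_t=\pi(\,\cdot\mid u\geq t)$ by Lemma~\ref{limit}(a), and
$\pi(r\geq1,\ u\geq t)\geq n(t)\pi(G)$. Suppressing the argument $t$, we obtain
\[
Q_t(r\geq1)\ \geq\ \frac n{n+m}\ \geq\ \frac{n^2}{n+m}\ \geq\ \frac{3n-m}4 .
\]
The second step uses $n\leq1$, and the third uses $4n^2-(3n-m)(n+m)=(n-m)^2$.

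\medskip\noindent{\bf Averaging over the thresholds.}
Since $W\geq U$ and $\frac35U\leq\theta\leq U$, we have
\begin{equation}\label{avg}
\frac{2W}5\,\mu_{i,U}(r\geq1)\ \geq\ \int_\theta^U Q_t(r\geq1)\,dt
\ \geq\ (W-z)+\frac14\int_\theta^z\bigl(3n(t)-m(t)\bigr)\,dt .
\end{equation}
The last step uses \eqref{single} for $t<z$, and $Q_t(r\geq1)=1$ for $t\geq z$. When $U<z$, it also
uses that $n(t)=0$ for $t>U$, which holds because $u\leq U$ on the support of $\pi$.

The integral of $n$ satisfies
\begin{equation}\label{intn}
\int_\theta^z n(t)\,dt\ \geq\ \E\bigl[\min\{u,z\}-\theta\ \big|\ G\bigr]
\ =\ z-\theta-\E\bigl[(z-u)^+\ \big|\ G\bigr].
\end{equation}
To bound the integral of $m$, note that $(u-\theta)^+\leq(r-a)^+\leq r^2/(4a)$. Together with
\eqref{balance}, this gives
\[
\pi(G)\int_\theta^z m(t)\,dt\ \leq\ \E\bigl[(u-\theta)^+;\ r<1\bigr]
\ \leq\ \frac{25}{188\,a}\,\E[r^2-\gamma;\ r\geq1].
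\]
A set with $u<\rho$ has $r^2<\gamma$. So the last expectation is at most $\E[r^2-\gamma;\,G]$,
which is at most $\E[(u+d)^2-\gamma;\,G]$. Since $(u+d)^2\geq\gamma$ on $G$ and
$\frac{25}{188}\leq\frac2{15}$, we obtain
\begin{equation}\label{intm}
\int_\theta^z m(t)\,dt\ \leq\ \frac2{15a}\,\E\bigl[(u+d)^2-\gamma\ \big|\ G\bigr].
\end{equation}

Now substitute \eqref{intn} and \eqref{intm} in \eqref{avg}, subtract both sides from
$\frac25W=W-\theta$, and multiply by $4$. This yields
\[
\frac{8W}5\,\mu_{i,U}(r<1)\ \leq\ \E\bigl[h(u)\mid G\bigr],
\]
where
\begin{equation}\label{hdef}
h(t)=z-\theta+3(z-t)^++\frac2{15a}\bigl((t+d)^2-\gamma\bigr).
\end{equation}
The function $h$ is convex, and conditioned on $G$ we have $\rho\leq u\leq W$. So
$\E[h(u)\mid G]\leq\max\{h(\rho),h(W)\}$. By Claim~\ref{numeric}, this maximum is at most
$\frac{8W}5\cdot\frac{d^2}{2-d^2}$, which proves the lemma.
\end{proof}

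\begin{proof}[Proof of Theorem~\ref{main}]
Let $d_i=c(i,j)$. For $\ell>0$, let $A_\ell=\{i\in\F:\varphi(d_i)>\ell\}$. Since $\varphi$ is
nonincreasing, a set $S$ meets $A_\ell$ if and only if $\varphi(r(S))>\ell$. In particular, $S$
misses $A_\ell$ whenever $r(S)\geq1$. So \eqref{flow} gives
\[
\sum_{i\in A_\ell}y_i\,\mu_i(r\geq1)\ \leq\ \pi\bigl(\varphi(r)>\ell\bigr).
\]
Integrating over $\ell$ and using $x_{ij}\leq y_i$, we get
\begin{equation}\label{pay}
\sum_{i\in\F}x_{ij}\,\varphi(d_i)\,\mu_i(r\geq1)\ \leq\ \E[\varphi(r)].
\end{equation}
If $d_i<1$, then Lemma~\ref{key} gives
\[
\varphi(d_i)\,\mu_i(r\geq1)\ \geq\ \gamma\cdot\frac{2-d_i^2}2\cdot\frac{2-2d_i^2}{2-d_i^2}
\ =\ \gamma(1-d_i^2).
\]
If $d_i\geq1$, then $\varphi(d_i)\,\mu_i(r\geq1)=0\geq\gamma(1-d_i^2)$ as well. Combining this with
\eqref{pay}, Lemma~\ref{scale}, and $\sum_ix_{ij}=1$, we conclude that
\[
\E[r^2]\ =\ \gamma-\E[\varphi(r)]\ \leq\ \gamma-\gamma\sum_{i\in\F}x_{ij}(1-d_i^2)
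\ =\ \gamma\sum_{i\in\F}x_{ij}\,d_i^2 .
\]
The distribution $\pi$ does not depend on $j$, so this bound holds for all clients simultaneously.
Summing with the weights $w_j$ shows that some $S\in\Omega$ costs at most $\gamma$ times the cost
of $(x,y)$.
\end{proof}

\subsection{The numerical inequality}\label{calc}

All decimals in this section are exact.

\begin{claim}\label{numeric}
Let $0\leq d<1$, $z=1+d$, $\rho=\frac{12}5-d$, and $W\geq\max\{z,\rho\}$. Let $\theta=\frac35W$ and
$a=\theta-d$, and define $h$ by \eqref{hdef}. Then
\[
\max\{h(\rho),h(W)\}\ \leq\ \frac{8W}5\cdot\frac{d^2}{2-d^2}.
\]
\end{claim}

\begin{proof}
We first bound $h(W)$. Since $W=\frac53(a+d)$ and $W\geq z$, we have $a\geq a_0:=0.6-0.4d$ and
\[
h(W)=1-\frac{17}{27}a+\frac{32}{27}d-\frac{128}{135}\cdot\frac{0.81-d^2}a .
\]
After multiplying by $27a(2-d^2)$, the desired bound becomes $q(a):=Xa^2-Ra+Y\geq0$, where
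\[
X=34+55d^2,\qquad R=54+64d-27d^2-104d^3,\qquad Y=25.6\,(0.81-d^2)(2-d^2).
\]
We consider two cases.

\medskip\noindent{\bf 1. \boldmath$d\leq0.8$.}
Here $X,Y>0$, so $Xa^2+Y\geq2a\sqrt{XY}$. It is therefore enough to show that
$R\leq L\leq2\sqrt{XY}$, where $L=75-12d^2-70d^4$. We have
\[
L-R=(2d-1)^2\,(16.625+8.5d-17.5d^2)-6d+4.375 .
\]
The second factor of the product is concave, and it is at least $12$ at both $d=0$ and $d=0.8$. So
$L-R\geq48d^2-54d+16.375$, which is positive because its discriminant is $-228$. Next, let
$t=d^2\leq0.64$. Then $4900t^4\leq3136t^3$, and so
\begin{align*}
4XY-L^2&=15.192+1140.544\,t-1988.32\,t^2+3952\,t^3-4900\,t^4\\
&\geq t\,(1140-1989t+816t^2).
\end{align*}
The last quadratic is decreasing on $[0,0.64]$ and exceeds $200$ at $t=0.64$. Hence $L^2\leq4XY$.

\medskip\noindent{\bf 2. \boldmath$0.8<d<1$.}
We have $q'(a_0)=60d^3+93d^2-91.2d-13.2$. This equals $4.08$ at $d=0.8$ and increases with $d$ from
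there on. Since $q$ is convex, it follows that $q(a)\geq q(a_0)$. Writing $t=1-d\in(0,0.2)$, we get
\[
q(a_0)=1.296-3.888\,t+27.504\,t^2+3.6\,t^3-7.2\,t^4\ \geq\ 1.296-3.888\,t\ >\ 0 .
\]

\medskip
It remains to bound $h(\rho)=z-\theta+3(z-\rho)^+$. If $d\leq0.7$, then $z\leq\rho$. Since
$(W+d)^2\geq\gamma$, this gives $h(\rho)=z-\theta\leq h(W)$, and we are done. If $d>0.7$, then
$W\geq z$ gives $h(\rho)\leq(32d-19)/5$. So it suffices to show that
$(32d-19)(2-d^2)\leq8(1+d)d^2$, that is,
\[
40d^3-11d^2-64d+38\geq0 .
\]
Put $d=0.8+t$, so that $t>-0.1$. The left side equals $0.24-4.8t+85t^2+40t^3$, which is at least
$0.24-4.8t+81t^2$. This quadratic has negative discriminant, so it is positive.
\end{proof}

\section{Extension to opening costs and worst-case distances}\label{extn}

Applying \eqref{flow} to singletons and to balls gives two more guarantees for the same
distribution.

\begin{theorem}\label{more}
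The distribution $\pi$ of Lemma~\ref{limit} also has the following properties.
\begin{enumerate}
\item[(i)] $\pi(i\in S)=y_i$ for every $i\in\F$.
\item[(ii)] If $j\in\D$ and $t\geq0$ satisfy $\sum_{i:\,c(i,j)\leq t}y_i\geq1$, then
$c(j,S)\leq13t/3$ for every $S\in\supp\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we first show that $\pi(i\in S)\geq y_i$. This is clear if $\pi(i\in S)=1$. Otherwise,
$u_i>0$ somewhere on the support of $\pi$. By Lemma~\ref{limit}(a) and (b), $\mu_i$ is then
supported on sets that do not contain $i$, and \eqref{flow} with $A=\{i\}$ gives
$y_i\leq\pi(i\in S)$. Both sides of these inequalities sum to $k$ over all $i$, so equality holds
throughout.

For (ii), let $A=\{i\in\F:c(i,j)\leq t\}$, and suppose that some $S_0\in\supp\pi$ has
$c(j,S_0)>13t/3$. Then $u_i(S_0)>10t/3$ for every $i\in A$. So all the thresholds used in $\mu_i$
exceed $\frac35\cdot\frac{10t}3=2t$. Since $A$ has diameter at most $2t$, every set in the support
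of $\mu_i$ misses $A$. Now \eqref{flow} gives $\pi(S\cap A\neq\es)\geq\sum_{i\in A}y_i\geq1$, which
contradicts $S_0\cap A=\es$.
\end{proof}

Theorems~\ref{main} and~\ref{more} together cover the variant in which opening facility $i$ costs
$f_i$. For any such costs, some set $S$ of $k$ facilities satisfies
\[
\sum_{i\in S}f_i+\sum_{j\in\D}w_j\,c(j,S)^2\ \leq\
\sum_{i\in\F}f_iy_i+\gamma\sum_{j\in\D}w_j\sum_{i\in\F}x_{ij}\,c(i,j)^2,
\]
and this set also obeys the distance bounds in (ii).

\section{Lower bounds}\label{lower}

For comparison, we recall two standard examples (see~\cite{JMS,LS}), with squared distances. All
clients have weight $1$.

In the first example, let $|\F|=kN$, and create one client for each $N$-element subset $J$ of $\F$.
This client is at distance $1$ from the facilities in $J$, and at distance $3$ from the others. Any
two facilities, and any two clients, are at distance $2$. Setting $y_i=1/N$ for all $i$ gives a
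fractional solution of cost $1$ per client. Every set of $k$ facilities misses the same fraction of
the sets $J$, and this fraction tends to $(1-1/k)^k$ as $N\to\infty$. Letting $k$ grow shows that
the integrality gap of \eqref{lp} is at least $1+8/e$.

In the second example, take a star with $k+1$ leaves and edges of length $1$. There is a facility
at every node and a client at every leaf. Open the center to an extent of $1/k$ and each leaf to an
extent of $1-1/k$. This fractional solution has total cost $1+1/k$. A random set of $k$ facilities
with these marginals omits the center with probability $1-1/k$. When it does, it also omits a leaf,
whose client pays $4$. So the factor in Theorem~\ref{main} cannot be reduced below $4$ while
keeping Theorem~\ref{more}(i).

\end{document}
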